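\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\svec{{\boldsymbol{s}}}
\def\tvec{{\boldsymbol{t}}}
\def\J{{\mathcal{J}}}
\def\Mst{{\mathcal{M}(\svec,\tvec)}}
\def\abs#1{\lvert#1\rvert}

\title{A short proof of the asymptotic formula for sparse\\
integer matrices with given row and column sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M(\svec,\tvec)$ count the nonnegative integer matrices whose rows
sum to $\svec=(s_1,\ldots,s_m)$ and whose columns sum to
$\tvec=(t_1,\ldots,t_n)$. Write $S$ for the total of the entries, $s$ for
the largest row sum and $t$ for the largest column sum. Greenhill and
McKay (2008) determined $M(\svec,\tvec)$ with relative error
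$O(s^3t^3/S^2)$ when $st=o(S^{2/3})$. Their proof uses switchings and
builds on the corresponding enumeration of 0-1 matrices (Greenhill, McKay
and Wang, 2006). We give a short self-contained proof of both formulas.
After normalisation, the two counts are the values at $1$ and $-1$ of one
polynomial, and we show that this polynomial has no zeros in the disc
$\abs z\le S/(272st)$. The formulas are the first two terms of the Taylor
series of its logarithm. The same argument gives a convergent expansion
whenever $st<S/272$, and it applies to every set of allowed entries that
contains 0 and~1.
\end{abstract}

\section{Introduction}

Let $\svec=(s_1,\ldots,s_m)$ and $\tvec=(t_1,\ldots,t_n)$ be lists of
nonnegative integers, each with total $S\ge1$. We write $\Mst$ for the set
of nonnegative integer matrices $Q=(q_{ij})$ with row sums $\svec$ and
column sums $\tvec$. Let $M(\svec,\tvec)$ be the size of this set, and let
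$N(\svec,\tvec)$ be the number of 0-1 matrices in it. Put $s=\max_i s_i$
and $t=\max_j t_j$.

Our aim is a short derivation of the asymptotic value of $M(\svec,\tvec)$
for sparse matrices.

Statisticians know the members of $\Mst$ as contingency tables; a survey
is given in~\cite{DGang}. For bounded $s$ and $t$ they were counted
asymptotically in~\cite{bekessy,bender,everett}. Dense tables were treated
by Canfield and McKay~\cite{CM} and by Barvinok and Hartigan~\cite{BH}.
For 0-1 matrices, Liebenau and Wormald~\cite{LW} covered nearly constant
line sums over a wide range of densities, and Burstein and Rubin~\cite{BR}
gave a switching procedure that reaches any order of accuracy when the
line sums are $O(S^{1/2-\varepsilon})$.

Two results in the sparse range concern us here. To state them, let
$[x]_k=x(x-1)\cdots(x-k+1)$, with $[x]_0=1$, and put
\[
 S_k=\sum_{i=1}^m\,[s_i]_k,\qquad T_k=\sum_{j=1}^n\,[t_j]_k,\qquad
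 H=\frac{S!}{\prod_{i=1}^m s_i!\,\prod_{j=1}^n t_j!}\,.
\]
Note that $S_k\le s^{k-1}S$ and $T_k\le t^{k-1}S$ for $k\ge1$. Also put
\begin{align*}
 L_1&=\frac{S_2T_2}{2S^2}+\frac{S_2T_2}{2S^3},\\[0.5ex]
 L_2&=\frac{S_3T_3}{3S^3}-\frac{S_2T_2(S_2+T_2)}{4S^4}
      -\frac{S_2^2T_3+S_3T_2^2}{2S^4}+\frac{S_2^2T_2^2}{2S^5}.
\end{align*}
The first result is due to Greenhill, McKay and Wang.

\begin{theorem}[\cite{GMW}]\label{main01}
If $S\to\infty$ and $1\le st=o(S^{2/3})$, then
\[
 N(\svec,\tvec)
 =H\exp\biggl(-L_1+L_2+O\biggl(\frac{s^3t^3}{S^2}\biggr)\biggr).
\]
\end{theorem}

The second, which is our main subject, is due to Greenhill and McKay.
Their proof first bounds the numbers of entries greater than~1 by
switchings, analysed with a theorem of Fack and McKay~\cite{FM}. It then
divides into two cases according to the sizes of $S_2$ and $T_2$, and it
draws on~\cite{GMW} for two further switching estimates, two summation
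lemmas and Theorem~\ref{main01} itself. We will use none of these.

\begin{theorem}[{\cite[Theorem 1.3]{GM}}]\label{main}
If $S\to\infty$ and $1\le st=o(S^{2/3})$, then
\begin{align*}
 M(\svec,\tvec)
 &=N(\svec,\tvec)\exp\biggl(\frac{S_2T_2}{S^2}+\frac{S_2T_2}{S^3}
     +O\biggl(\frac{s^3t^3}{S^2}\biggr)\biggr)\\[0.5ex]
 &=H\exp\biggl(L_1+L_2+O\biggl(\frac{s^3t^3}{S^2}\biggr)\biggr).
\end{align*}
\end{theorem}

\noindent\emph{Plan of the proof.}
We prove Theorems~\ref{main01} and~\ref{main} together in
Sections~\ref{s:pairings}--\ref{s:asymptotics}. Let $u_0(z)=u_1(z)=1$ and
$u_q(z)=(1+z)(1+2z)\cdots(1+(q-1)z)$ for $q\ge2$, and define
\begin{equation}\label{Fdef}
 F(z)=\frac1H\sum_{Q\in\Mst}\;\prod_{i,j}\frac{u_{q_{ij}}(z)}{q_{ij}!}\,.
\end{equation}
This is a polynomial of degree at most $S$. Since $u_q(1)=q!$ for all $q$,
and $u_q(-1)=0$ for $q\ge2$, we have
\begin{equation}\label{values}
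 M(\svec,\tvec)=HF(1),\qquad N(\svec,\tvec)=HF(-1).
\end{equation}
Section~\ref{s:pairings} gives an exact formula for $F$, which shows in
particular that $F(0)=1$. Section~\ref{s:zeros} shows that the zeros of
$F$ are far from the origin, so that the Taylor series
\[
 \log F(z)=c_1z+c_2z^2+c_3z^3+\cdots
\]
converges quickly at $z=\pm1$. Section~\ref{s:asymptotics} checks that
$c_1$ and $c_2$ agree with $L_1$ and $L_2$ to the required accuracy.

\medskip

The statement about zeros is as follows. It appears to be new, and it
requires no hypothesis on $\svec$ and $\tvec$.

\begin{theorem}\label{zerofree}
If $\abs z\le S/(272st)$, then $F(z)\ne0$.
\end{theorem}

It gives more than the two theorems above, since we may keep as many terms
of the series as we please.

\begin{corollary}\label{series}
Let $\theta=272st/S$. Then $\abs{c_k}\le S\theta^k/k$ for all $k\ge1$.
If $\theta<1$, then
\[
 M(\svec,\tvec)=H\exp\biggl(\,\sum_{k\ge1}c_k\biggr),\qquad
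 N(\svec,\tvec)=H\exp\biggl(\,\sum_{k\ge1}(-1)^kc_k\biggr).
\]
\end{corollary}

The individual tools are well known, and our contribution is to combine
them. Estimating a polynomial from a zero-free disc and a few Taylor
coefficients of its logarithm is Barvinok's interpolation
method~\cite{barvinok}. The quantity $HF(z)$ is a coefficient of
$\prod_{i,j}(1-zx_iy_j)^{-1/z}$, and Lemma~\ref{expansion} is a
combinatorial form of the power sum expansion of this product;
see~\cite[Section VI.10]{macdonald}. Lemma~\ref{gas} is an instance of the
Gruber--Kunz criterion for polymer systems~\cite{GK}, proved by an
induction in the manner of Dobrushin~\cite{dobrushin}; see
also~\cite{BFP}. Lemma~\ref{gws} is a case of the Grace--Walsh--Szeg\H{o}
theorem. We prove all of these in the forms that we need.

The step that joins them is Lemma~\ref{transfer}, which deals with sums of
the form $\sum_r a_r/[S]_r$. The closest earlier work that we know is on
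Latin rectangles, where such sums also arise. Godsil and McKay~\cite{GoM}
wrote them as integrals and used the location of the zeros of rook
polynomials, and Li~\cite{li} recently combined the integral with a
cluster expansion. Here it is enough to know that the sum does not vanish,
so there is no integral to estimate.

Section~\ref{s:restricted} extends the proof to matrices with a prescribed
set of allowed entries.

All constants implied by the $O(\,)$ notation are absolute. Our proof
establishes the formulas of Theorems~\ref{main01} and~\ref{main} uniformly
for $1\le st\le S/544$.

\section{From pairings to packings}\label{s:pairings}

We use the standard pairing model, as in~\cite{GM,GMW}. Take disjoint sets
$X$ and $Y$ of $S$ \emph{points} each. Divide $X$ into \emph{cells}
$X_1,\ldots,X_m$ of sizes $s_1,\ldots,s_m$, and $Y$ into cells
$Y_1,\ldots,Y_n$ of sizes $t_1,\ldots,t_n$. A \emph{pair} consists of a
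point of $X$ and a point of $Y$, and a \emph{pairing} is a set of $S$
disjoint pairs. Each of the $S!$ pairings determines a matrix $Q\in\Mst$,
in which $q_{ij}$ is the number of its pairs that join $X_i$ to $Y_j$. The
number of pairings that determine a given $Q$ is
\[
 \prod_i\frac{s_i!}{\prod_j q_{ij}!}\;
 \prod_j\frac{t_j!}{\prod_i q_{ij}!}\;\prod_{i,j}q_{ij}!
 =\frac{S!}{H\prod_{i,j}q_{ij}!}\,.
\]
Hence $F(z)$ is the expectation of $\prod_{i,j}u_{q_{ij}}(z)$ for a
uniformly random pairing.

A \emph{bundle} is a set $B$ of two or more disjoint pairs that all join
the same two cells. Its \emph{size} $\abs B$ is its number of pairs, and
$V(B)$ denotes its set of $2\abs B$ points. A \emph{packing} is a set
$\Gamma$ of bundles, possibly empty, no two of which share a point. Define
\[
 w(B)=(\abs B-1)!\,z^{\abs B-1},\qquad
 w(\Gamma)=\prod_{B\in\Gamma}w(B),\qquad
 r(\Gamma)=\sum_{B\in\Gamma}\,\abs B,
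\]
and note that $r(\Gamma)\le S$.

\begin{lemma}\label{expansion}
We have
\[
 F(z)=\sum_\Gamma\frac{w(\Gamma)}{[S]_{r(\Gamma)}}\,,
\]
where the sum is over all packings. In particular, $F(0)=1$.
\end{lemma}

\begin{proof}
Give a permutation of $q$ objects with $c$ cycles the weight $z^{q-c}$.
When a permutation is built one object at a time, object $\ell+1$ either
starts a new cycle or is inserted after one of the $\ell$ earlier objects.
The total weight is therefore $u_q(z)$. Grouping the permutations by the
underlying sets of their cycles, we get
\begin{equation}\label{cycles}
 u_q(z)=\sum_\pi\;\prod_{B\in\pi}(\abs B-1)!\,z^{\abs B-1},
\end{equation}
where $\pi$ runs over the partitions of a $q$-set. Blocks of size one
contribute a factor~1.

Fix a pairing $P$ and apply~\eqref{cycles}, for each $i$ and $j$, to the
set of pairs of $P$ that join $X_i$ to $Y_j$. On discarding the blocks of
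size one, we find that $\prod_{i,j}u_{q_{ij}}(z)$ is the sum of
$w(\Gamma)$ over the packings $\Gamma$ whose pairs all belong to $P$. A
random pairing contains $r$ given disjoint pairs with probability
$(S-r)!/S!=1/[S]_r$, so the lemma follows by taking expectations.
\end{proof}

\section{Zero-free discs}\label{s:zeros}

In this section we prove Theorem~\ref{zerofree}. We begin with an easier
sum, in which the factor $1/[S]_r$ of Lemma~\ref{expansion} is replaced by
a power $\zeta^r$.

\begin{lemma}\label{gas}
If $\abs z\le S/(272st)$ and $\abs\zeta\le4/S$, then
$\sum_\Gamma w(\Gamma)\,\zeta^{r(\Gamma)}\ne0$.
\end{lemma}

\begin{proof}
A point of $X_i$ lies in $\binom{s_i-1}{k-1}T_k$ bundles of size $k$, and
a point of $Y_j$ lies in $\binom{t_j-1}{k-1}S_k$ of them. Both numbers are
at most $S(st)^{k-1}/(k-1)!$. Hence every point $p$ satisfies
\begin{equation}\label{local}
 \sum_{B:\,p\in V(B)}\abs{w(B)}\,\abs\zeta^{\abs B}\,2^{2\abs B-1}
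 \le 8\sum_{k\ge2}\biggl(\frac{16st\abs z}{S}\biggr)^{\!k-1}
 \le 8\sum_{k\ge2}17^{1-k}=\frac12\,.
\end{equation}

For $U\subseteq X\cup Y$, let $G(U)$ be the sum of
$w(\Gamma)\zeta^{r(\Gamma)}$ over the packings whose points all lie
in~$U$. We show by induction on $\abs U$ that
\begin{equation}\label{half}
 \abs{G(U)}\ge\tfrac12\,\abs{G(U\setminus\{p\})}
 \qquad\text{for all $p\in U$.}
\end{equation}
At most one bundle of a packing covers $p$, so
\[
 G(U)=G(U\setminus\{p\})
   +\sum_{B:\,p\in V(B)\subseteq U}w(B)\,\zeta^{\abs B}\,G(U\setminus V(B)).
\]
If $\abs U=1$, the last sum is empty. In general, $U\setminus V(B)$ is
obtained from $U\setminus\{p\}$ by deleting $2\abs B-1$ points, so the
induction hypothesis gives
\[
 \abs{G(U\setminus V(B))}\le2^{2\abs B-1}\abs{G(U\setminus\{p\})}.
\]
Now~\eqref{half} follows from~\eqref{local}. Since $G(\emptyset)=1$, we
conclude that $\abs{G(X\cup Y)}\ge2^{-2S}>0$.
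\end{proof}

To return from $\zeta^r$ to $1/[S]_r$ we use the Grace--Walsh--Szeg\H{o}
theorem for a disc. For completeness we include its classical proof by
Laguerre's polar derivative; see~\cite[Chapter~3]{RS}. Let $\sigma_r$
denote the $r$th elementary symmetric polynomial.

\begin{lemma}\label{gws}
Let $\rho>0$, and suppose that $f(x)=\sum_{r=0}^d f_rx^r$ has no zero with
$\abs x\le\rho$. (We allow $f_d=0$.) If
$\abs{\lambda_1},\ldots,\abs{\lambda_d}\le\rho$, then
\begin{equation}\label{polar}
 \sum_{r=0}^d f_r\,\binom dr^{\!-1}\sigma_r(\lambda_1,\ldots,\lambda_d)\ne0.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. For $d\ge1$, put
$\lambda=\lambda_d$ and
\[
 g(x)=f(x)+\frac{\lambda-x}{d}\,f'(x)
     =\sum_{r=0}^{d-1}\frac{(d-r)f_r+(r+1)\lambda f_{r+1}}{d}\,x^r.
\]
We have $d\binom{d-1}r=(d-r)\binom dr=(r+1)\binom d{r+1}$ and
\[
 \sigma_r(\lambda_1,\ldots,\lambda_d)
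 =\sigma_r(\lambda_1,\ldots,\lambda_{d-1})
  +\lambda\,\sigma_{r-1}(\lambda_1,\ldots,\lambda_{d-1}).
\]
Hence the sum in~\eqref{polar} is unchanged when $f$ and $d$ are replaced
by $g$ and $d-1$. It remains to show that $g(x)\ne0$ for $\abs x\le\rho$.

Write $f(x)=f_0\prod_{\ell=1}^d(1-b_\ell x)$, where
$\abs{b_\ell}<1/\rho$ and some $b_\ell$ may be zero. For fixed $x$ with
$\abs x\le\rho$, logarithmic differentiation gives
\begin{equation}\label{average}
 \frac{g(x)}{f(x)}
 =\frac1d\sum_{\ell=1}^d\frac{1-b_\ell\lambda}{1-b_\ell x}\,.
\end{equation}
This equals 1 if $x=\lambda$. Otherwise $b\mapsto(1-b\lambda)/(1-bx)$ is a
M\"obius transformation with no zero or pole in the open disc
$\abs b<1/\rho$. The image of this disc is then an open disc or half-plane
that does not contain~0. Being convex, the image contains the
average~\eqref{average}, so $g(x)\ne0$.
\end{proof}

We apply Lemma~\ref{gws} to a partial sum of the exponential series. The
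zeros of these partial sums were studied in detail by
Szeg\H{o}~\cite{szego}, but a crude bound will do.

\begin{lemma}\label{transfer}
If\/ $\sum_{r=0}^S a_r\zeta^r$ has no zero with $\abs\zeta\le4/S$, then
$\sum_{r=0}^S a_r/[S]_r\ne0$.
\end{lemma}

\begin{proof}
Factor the polynomial as $a_0\prod_{\ell=1}^S(1+\lambda_\ell\zeta)$, where
$a_0\ne0$ and $\abs{\lambda_\ell}<S/4$. Then
$a_r=a_0\,\sigma_r(\lambda_1,\ldots,\lambda_S)$. Let
$f(x)=\sum_{r=0}^S x^r/r!$. Since $e^{5/4}<4$, for $\abs x\le S/4$ we have
\[
 \abs{e^x-f(x)}\le\sum_{r>S}\frac{(S/4)^r}{r!}
 <4^{-S}e^S<e^{-S/4}\le\abs{e^x},
\]
and so $f(x)\ne0$. Now apply Lemma~\ref{gws} with $d=S$ and $\rho=S/4$,
noting that $r!\binom Sr=[S]_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zerofree}]
Fix $z$ with $\abs z\le S/(272st)$, and let $a_r$ be the sum of
$w(\Gamma)$ over the packings with $r(\Gamma)=r$. By Lemma~\ref{gas}, these
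numbers satisfy the hypothesis of Lemma~\ref{transfer}. By
Lemma~\ref{expansion}, the conclusion is that $F(z)\ne0$.
\end{proof}

\section{From zeros to asymptotics}\label{s:asymptotics}

We first bound all the coefficients $c_k$, and then calculate two of them.

\begin{proof}[Proof of Corollary~\ref{series}]
Since $F(0)=1$ and $F$ has degree at most $S$, we can write
$F(z)=\prod_{\ell=1}^S(1-\alpha_\ell z)$. Theorem~\ref{zerofree} says that
$\abs{\alpha_\ell}<\theta$ for each $\ell$. Thus, for
$\abs z\le1/\theta$,
\[
 F(z)=\exp\biggl(\,\sum_{k\ge1}c_kz^k\biggr),\qquad
 c_k=-\frac1k\sum_{\ell=1}^S\alpha_\ell^k .
\]
This gives the bound on $c_k$. If $\theta<1$, we may take $z=\pm1$ and
use~\eqref{values}.
\end{proof}

\begin{lemma}\label{twoterms}
If $S\ge4$, then $c_k=L_k+O(s^2t^2/S^2)$ for $k=1,2$.
\end{lemma}

\begin{proof}
Write $F(z)=1+F_1z+F_2z^2+\cdots$, so that $c_1=F_1$ and
$c_2=F_2-\frac12F_1^2$. In Lemma~\ref{expansion}, a packing contributes to
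$F_1$ if it consists of one bundle of size~2. It contributes to $F_2$ if
it consists of one bundle of size~3 or of two bundles of size~2. We count
these directly; the same counts occur in~\cite[Lemma~2.2]{GMW}.

There are $S_kT_k/k!$ bundles of size $k$. Put $A=4S_3+2S_2$ and
$A'=4T_3+2T_2$. There are $S_2^2$ sequences $(p_1,p_2,p_3,p_4)$ in $X$
such that $p_1,p_2$ are distinct points in a common cell, and so are
$p_3,p_4$. The sets $\{p_1,p_2\}$ and $\{p_3,p_4\}$ share exactly one
point in $4S_3$ cases and are equal in $2S_2$ cases. So $S_2^2-A$ of the
sequences have four distinct points, and the corresponding number for $Y$
is $T_2^2-A'$. Matching a sequence in $X$ term by term with a sequence in
$Y$ gives two disjoint bundles of size~2, and each such packing arises 8
times. Therefore
\begin{equation}\label{F12}
 F_1=\frac{S_2T_2}{2[S]_2},\qquad
 F_2=\frac{S_3T_3}{3[S]_3}+\frac{(S_2^2-A)(T_2^2-A')}{8[S]_4}\,.
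\end{equation}

Since $1/[S]_2=S^{-2}+S^{-3}+O(S^{-4})$, we have $c_1=L_1+O(st/S^2)$.
Next,
\[
 c_2=\frac{S_3T_3}{3[S]_3}-\frac{S_2^2A'+AT_2^2}{8[S]_4}
   +\frac{S_2^2T_2^2}{8}\biggl(\frac1{[S]_4}-\frac1{[S]_2^2}\biggr)
   +\frac{AA'}{8[S]_4}\,.
\]
Here $A=O(s^2S)$, $A'=O(t^2S)$, and the expression in large parentheses is
$4S^{-5}+O(S^{-6})$. With an error of $O(s^2t^2/S^2)$ in each, the four
terms are therefore
\[
 \frac{S_3T_3}{3S^3},\qquad
 -\frac{S_2^2T_3+S_3T_2^2}{2S^4}-\frac{S_2T_2(S_2+T_2)}{4S^4},\qquad
 \frac{S_2^2T_2^2}{2S^5},\qquad 0.
\]
These add up to $L_2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main01} and~\ref{main}]
For large $S$ we have $st\le S/544$, that is, $\theta\le\frac12$.
Corollary~\ref{series} then gives
\[
 \sum_{k\ge3}\,\abs{c_k}\le S\theta^3=O(s^3t^3/S^2).
\]
Together with Lemma~\ref{twoterms}, this shows that
\[
 F(\pm1)=\exp\bigl(\pm L_1+L_2+O(s^3t^3/S^2)\bigr).
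\]
By~\eqref{values}, these are Theorem~\ref{main01} and the second formula
of Theorem~\ref{main}. Their quotient is the first formula of
Theorem~\ref{main}.
\end{proof}

\section{Other sets of allowed entries}\label{s:restricted}

Let $\J$ be a set of nonnegative integers that contains 0 and 1, and let
$M(\svec,\tvec,\J)$ count the members of $\Mst$ whose entries all belong
to~$\J$. Greenhill and McKay estimated this number by means of additional
switchings. In the present approach only the weights of the bundles
change. Put $\chi_q=1$ if $q\in\J$, and $\chi_q=0$ otherwise.

\begin{theorem}[{\cite[Lemma 5.1]{GM}}]\label{restricted}
If $S\to\infty$ and $1\le st=o(S^{2/3})$, then, uniformly in $\J$,
\[
 M(\svec,\tvec,\J)=H\exp\biggl((2\chi_2-1)L_1+L_2
   +(\chi_3-\chi_2)\frac{S_3T_3}{S^3}
   +O\biggl(\frac{s^3t^3}{S^2}\biggr)\biggr).
\]
\end{theorem}

\begin{proof}
Define $\kappa_1,\kappa_2,\ldots$ by the identity of formal power series
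\begin{equation}\label{kappa}
 \sum_{q\ge0}\chi_qx^q=\exp\biggl(\,\sum_{k\ge1}\frac{\kappa_kx^k}{k}\biggr).
\end{equation}
Differentiation gives
$\kappa_k=k\chi_k-\sum_{\ell=1}^{k-1}\kappa_\ell\,\chi_{k-\ell}$. Hence
\[
 \kappa_1=1,\qquad \kappa_2=2\chi_2-1,\qquad \kappa_3=1+3(\chi_3-\chi_2),
\]
and by induction $\abs{\kappa_k}\le2^k-1\le3^{k-1}$.

Redefine $w(B)=\kappa_{\abs B}\,(\abs B-1)!\,z^{\abs B-1}$. Redefine
$u_q(z)$ as the right side of~\eqref{cycles} with the same extra factor
$\kappa_{\abs B}$ for each block, and define $F$ by~\eqref{Fdef}.
Expanding the exponential in~\eqref{kappa} shows that $u_q(1)=q!\,\chi_q$,
so $M(\svec,\tvec,\J)=HF(1)$.

The degree of $F$ is still at most $S$, and Lemma~\ref{expansion} still
holds because $\kappa_1=1$. Since
$\abs{w(B)}\le(\abs B-1)!\,\abs{3z}^{\abs B-1}$, the proofs of
Section~\ref{s:zeros} show that $F(z)\ne0$ for $\abs z\le S/(816st)$. As in
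Section~\ref{s:asymptotics}, it follows that
$F(1)=\exp\bigl(c_1+c_2+O(s^3t^3/S^2)\bigr)$.

In~\eqref{F12}, the value of $F_1$ is multiplied by $\kappa_2$, and the
two terms of $F_2$ are multiplied by $\kappa_3$ and $\kappa_2^2=1$
respectively. So $c_1$ is multiplied by $2\chi_2-1$, while $c_2$ changes by
\[
 (\kappa_3-1)\frac{S_3T_3}{3[S]_3}
 =(\chi_3-\chi_2)\frac{S_3T_3}{S^3}+O(s^2t^2/S^2).
\]
Lemma~\ref{twoterms} completes the proof.
\end{proof}

\end{document}
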